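\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{On the Formation and Collimation of Magnetic Towers\\ in Magnetohydrostatics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an axisymmetric force-free magnetic field that is anchored in a differentially rotating disc and confined by a uniform ambient pressure. Lynden-Bell predicted in 1996 that repeated twisting turns such a field into a tower of bounded radius and linearly growing height. We prove this for fields of least energy, with a general rotation law and no ansatz on the solution. Minimizers exist for every amount of twist and are weak equilibria. The work per turn converges to a constant, which we identify by a one-dimensional dual problem. All but a vanishing fraction of the energy lies in a cylinder whose radius depends only on the flux and the pressure, and the height of each twisted field line is comparable to the number of turns. We also characterize the rotation laws for which Lynden-Bell's square-root law for the current is asymptotically exact. For these we find the limiting shape and speed of the tower. For bounded rotation laws the square-root law fails.
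\end{abstract}

\section{Introduction}\label{sec:1}

A static, magnetically dominated cavity $\mathcal O$ in the half-space $\mathbb R^3_+$, surrounded by an unmagnetized conducting gas, is described by the free boundary problem
\begin{equation}\label{ff}
\left\{\begin{array}{ll}
\mathrm{curl}\,B\times B=0,\quad \mathrm{div}\,B=0&\mbox{in }\mathcal O,\\[1mm]
B\cdot\nu=0,\quad |B|^2/2=p&\mbox{on }\partial\mathcal O\cap\mathbb R^3_+.
\end{array}\right.
\end{equation}
Here $B$ is the magnetic field, $\nu$ is the normal to the cavity, and $p>0$ is the pressure of the gas, which is constant except in Section \ref{sec:5}. The bottom plane represents a heavy disc into which the field lines are frozen.

We consider axisymmetric fields. In cylindrical coordinates $(r,\theta,z)$, with $x:=r^2/2$, they have the form
\[
B=\nabla\psi\times\nabla\theta+\beta\nabla\theta,\qquad
(B_r,B_\theta,B_z)=(-\psi_z/r,\ \beta/r,\ \psi_x),\qquad \mathcal O=\{\psi>0\},
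\]
where $\psi$ and $\beta$ depend on $(x,z)$. We choose units in which $p=1/2$ and $\max\psi=1$. The disc prescribes $\psi(x,0)=\psi_0(x)$, a function that rises from $0$ to $1$ and returns to $0$. Thus a field line on the surface $\psi=s$ has an inner and an outer foot. Let $\omega(s)$ be the relative angular velocity of the two feet. At time $t$ the line winds about the axis through the angle $t\omega(s)$. By the coarea formula, this means that
\begin{equation}\label{twist}
\iint\frac{\beta f(\psi)}{2x}\dd x\dd z=t\int_0^1\omega f\dd s\qquad\mbox{for all }f\in C_c((0,1]),
\end{equation}
where double integrals are taken over $x>0$, $z>0$. After division by $2\pi$, the sum of the magnetic energy and of $p|\mathcal O|$ is
\begin{equation}\label{energy}
E(\psi,\beta):=\iint\Big(\frac{\psi_z^2}{4x}+\frac{\beta^2}{4x}+\frac{\psi_x^2}{2}+\frac12\one_{\{\psi>0\}}\Big)\dd x\dd z
=:E_r+E_\theta+E_z+E_p .
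\end{equation}
The \emph{magnetic tower problem} is to describe, for large $t$, the fields that minimize $E$ with the given flux, twist and field-line topology. For smooth solutions one has $\beta=I(\psi)$ and $2x\psi_{xx}+\psi_{zz}+II'(\psi)=0$. Neither the current function $I$ nor the domain is known in advance, and $I$ depends nonlocally on $\psi$ through \eqref{twist}.

The problem comes from the theory of astrophysical jets. Without ambient pressure, a twisted field can expand to infinity after less than one turn, see Lynden-Bell and Boily \cite{LBB} and Aly \cite{Aly}. In 1996 Lynden-Bell \cite{LB96} argued that any positive pressure changes the picture: the radius should settle at a value fixed by the flux and the pressure, while the height grows with every turn. He developed the theory in \cite{LB03,LB06}. Its general part consists of virial identities, which give $E_\theta:E_z:E_p\approx2:1:1$. To deduce that a tall tower forms, \cite[Section 2.2]{LB03} \emph{assumes} that the work per turn is asymptotically constant and that a certain boundary term converges. The shape of the tower is then computed from trial functions. Supposing that all cross-sections are similar, one obtains \cite{LB03,LB06,SLB}
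\begin{equation}\label{LBlaw}
|I(s)|=c\sqrt s,\qquad \psi(x,z)\approx U_{m(z)}(x),\qquad
U_m(x):=x\log\frac{em}{x}\,\one_{(0,em)}(x),
\end{equation}
where $m(z):=\sup_x\psi(x,z)$. Special solutions, for which the twist is computed after the current has been chosen, are given in \cite{LB06}, and cylindrical models are studied in \cite{UM}.

Li, Lovelace, Finn and Colgate \cite{Li} pointed out that it remained open whether the pressure confines the field in a self-consistent global solution. Their numerical equilibria show the onset of collimation, but the iteration breaks down after about four turns. Towers have also been seen in simulations \cite{Kato} and in the laboratory \cite{Lebedev}. In the mathematical literature, variational problems with a constraint on each level set were studied by Laurence and Stredulinsky \cite{LS}, and Abe \cite{Abe} constructed axisymmetric force-free fields by minimization under a single helicity-type constraint. We know of no earlier proof that towers form.

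Our first aim is to give such a proof (Theorem \ref{thm:1}). We show that minimizers exist, that the work per turn does converge, and that the tower has the predicted radius and order of height. Our second aim is to decide when \eqref{LBlaw} is correct (Theorem \ref{thm:2}). It is asymptotically exact if and only if $|\omega|$ is an Abel-type transform of a positive measure. This excludes every bounded $\omega$, and in particular the two model laws used in \cite{LB06,SLB}.

Section \ref{sec:2} contains the precise statements and an outline of the method. The two theorems are proved in Sections \ref{sec:3} and \ref{sec:4}. In Section \ref{sec:5} we obtain the growth law for a pressure that decreases with height.

\section{Main results}\label{sec:2}

We first fix some notation. A \emph{peak} is a Lipschitz function $u$ on $[0,\infty)$ for which there are \emph{nodes} $0<a<b$ such that $u(0)=0$, $u$ is strictly increasing on $[0,a]$ and strictly decreasing on $[a,b]$, and $u=0$ on $[b,\infty)$. We set
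\begin{gather*}
\Pi:=(0,\infty)\times\mathbb R,\qquad
\mathcal V:=\{u\in H^1(0,\infty)~|~u\ge0,\ u(0)=0,\ |\{u>0\}|<\infty\},\\
\mathcal V_1:=\{u\in\mathcal V~|~u\le1\},\qquad
A(u):=\frac12\int_0^\infty\big(u'^2+\one_{\{u>0\}}\big)\dd x .
\end{gather*}
The norm of $L^2(0,\infty)$ is $\|\cdot\|$, and $C$ denotes constants independent of $t$. Throughout the paper we assume that
\begin{equation}\label{data}
\psi_0\mbox{ is a peak with nodes }a_0,b_0\mbox{ and maximum }1,\qquad 0<\int_0^1s\,\omega(s)^2\dd s<\infty .
\end{equation}
We write $\varsigma(s)=1$ where $\omega(s)\ge0$ and $\varsigma(s)=-1$ elsewhere. If $\psi_0$ is linear near $x=0$, then \eqref{data} admits flat rotation curves ($\omega\sim s^{-1/2}$) and Keplerian ones ($\omega\sim s^{-3/4}$), as well as all bounded laws.

\begin{definition}\label{def:1}
The class $\mathcal A_t$ consists of the pairs $(\psi,\beta)$ with $E(\psi,\beta)<\infty$ that satisfy \eqref{twist} and the following two conditions.
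\begin{itemize}
\item[(i)] $\psi\in C(\Pi)\cap H^1_{\rm loc}(\Pi)$, $0\le\psi\le1$, $\psi(x,z)=\psi_0(x)$ for $z\le0$, and $\beta=0$ a.e.\ on $\{\psi=0\}$.
\item[(ii)] For every open set $G\Subset\Pi$, the maximum and the minimum of $\psi$ over $\overline G$ are attained on $\partial G$.
\end{itemize}
We put $W(t):=\inf_{\mathcal A_t}E$.
\end{definition}

Condition (ii) is monotonicity in the sense of Lebesgue \cite{Leb}. It forbids flux surfaces that have detached from the disc. For $0<s<1$, the height and the radial extent of the field lines with label $s$ are
\[
H(s):=\sup\{z~|~m(z)>s\},\qquad R(s):=\sup\{\sqrt{2x}~|~\psi(x,z)>s\mbox{ for some }z\}.
\]

\subsection{General rotation laws}

We call a Borel function $I:[0,1]\to\mathbb R$ with $I(0)=0$ a \emph{subcritical current} if
\begin{equation}\label{sub}
F_I(u):=A(u)-\int_0^\infty\frac{I(u)^2}{4x}\dd x\ge0\qquad\mbox{for all }u\in\mathcal V_1 ,
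\end{equation}
and we define
\begin{equation}\label{Lambda}
\Lambda:=\sup\Big\{\int_0^1\omega I\dd s~\Big|~I\mbox{ subcritical}\Big\},\qquad
\Lambda_0:=2\int_0^1\sqrt s\,|\omega|\dd s .
\end{equation}

\begin{thm}\label{thm:1}
Assume \eqref{data}.
\begin{itemize}
\item[(1)] For every $t>0$ the infimum $W(t)$ is attained. Every minimizer is a weak solution of \eqref{ff}, in the sense that
\begin{equation}\label{weak}
\mathrm{div}\Big(B\otimes B-\frac{|B|^2}{2}\mathrm{Id}+p\one_{\mathcal O}\mathrm{Id}\Big)=0\quad\mbox{in }\mathcal D'(\mathbb R^3_+).
\end{equation}
\item[(2)] We have $\Lambda_0\le\Lambda\le\sqrt2\Lambda_0$. The supremum in \eqref{Lambda} is attained by a current $I_*$, which is unique a.e.\ on $\{\omega\ne0\}$. Moreover,
\[
W(t)\ge\Lambda t\quad\mbox{for all }t>0,\qquad \lim_{t\to\infty}W(t)/t=\Lambda,
\]
and both one-sided derivatives of $W$ tend to $\Lambda$ as $t\to\infty$.
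\item[(3)] Let $(\psi,\beta)\in\mathcal A_t$ be any family with $D:=E(\psi,\beta)-\Lambda t=o(t)$, for example a family of minimizers. Then
\begin{equation}\label{partition}
\frac1t(E_r,E_\theta,E_z,E_p)\to\Big(0,\frac\Lambda2,\frac\Lambda4,\frac\Lambda4\Big),\qquad
\iint\frac{(\beta-I_*(\psi))^2}{x}\dd x\dd z=o(t).
\end{equation}
The field is collimated: the part of the integral \eqref{energy} over $\{x>12m(z)\}$, a set that contains $\{r>\sqrt{24}\}$, is at most $4D$, and
\begin{equation}\label{radius}
R(s)\le\sqrt{2\max\{12,b_0\}}+D/s\qquad(0<s<1).
\end{equation}
The height grows linearly: for $0<s<1$,
\begin{equation}\label{height}
\frac{2s}{\Lambda^3}\Big(\int_s^1|\omega|\Big)^4\le\liminf_{t\to\infty}\frac{H(s)}t\le\limsup_{t\to\infty}\frac{H(s)}t\le\frac\Lambda{4s},
\end{equation}
and the mean height satisfies
\begin{equation}\label{mean}
\frac{\Lambda t}{24}-o(t)\le\int_0^1H(s)\dd s\le\frac{\Lambda t}4+o(t).
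\end{equation}
\end{itemize}
\end{thm}

\begin{rem}
The convergence of the derivatives of $W$ is the assumption on the work per turn made in \cite{LB03}. If $2\pi\Psi$ is the total flux in the original units, the confining cylinder has radius $\sqrt{24}\,(\Psi^2/2p)^{1/4}$, whatever $\psi_0$ and $\omega$ may be. By \eqref{radius} and \eqref{height}, $R(s)/H(s)\to0$ whenever $\int_s^1|\omega|>0$.
\end{rem}

\begin{rem}\label{rem:class}
The upper bound for $W$ uses only Lipschitz functions $\psi$ whose level sets in $z\ge0$, with finitely many exceptions, are simple arcs joining the two feet. Hence the law $\Lambda t+o(t)$ and assertion (3) also apply to minimization over these fields alone. They do not depend on the generality allowed in Definition \ref{def:1}.
\end{rem}

\begin{rem}
All results concern axisymmetric fields, and we make no claim about stability under other perturbations. We do not prove that minimizers are smooth, and \eqref{weak} allows current sheets. For general $\omega$ we prove that the volume of the cavity divided by $t$ converges, but not that $H(s)/t$ does. The latter limit is found in the setting of Theorem \ref{thm:2}.
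\end{rem}

Let us explain the idea of the proof. Since the feet of the field lines are fixed, \eqref{twist} determines the pairing of $\beta$ with every function of $\psi$. Completing a square gives, for a subcritical $I$,
\begin{equation}\label{identity}
E(\psi,\beta)-t\int_0^1\omega I\dd s=E_r+\iint\frac{(\beta-I(\psi))^2}{4x}\dd x\dd z+\int_0^\infty F_I(\psi(\cdot,z))\dd z .
\end{equation}
The three terms on the right are nonnegative, so $W(t)\ge\Lambda t$. The main point is that nothing is lost in this bound. A minimax argument produces a stack of cylinders whose energy is close to $\Lambda t$. To join the cylinders without creating islands, we need their cross-sections to be peaks. We therefore show that it is enough to test \eqref{sub} on peaks. Once the constant $\Lambda$ is known to be sharp, each term on the right of \eqref{identity} with $I=I_*$ is $o(t)$, and the geometry of the tower follows.

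\subsection{The square-root law}

For $0<\sigma<1$, the equation $U_1(\xi)=\sigma$ has two roots $\xi_-<1<\xi_+$. Put
\[
k(\sigma):=\frac1{2\xi_-|\log\xi_-|}+\frac1{2\xi_+\log\xi_+}.
\]

\begin{thm}\label{thm:2}
Assume \eqref{data}. Then $\Lambda=\Lambda_0$, that is, $2\varsigma(s)\sqrt s$ is an optimal current, if and only if there is a nonnegative Radon measure $\mu$ on $(0,1]$ such that
\begin{equation}\label{abel}
|\omega(s)|=2\sqrt s\int_{(s,1]}k(s/m)\,\frac{\mathrm d\mu(m)}{m}\qquad\mbox{for a.e. }s\in(0,1).
\end{equation}
\begin{itemize}
\item[(1)] If \eqref{abel} holds, then $\mu$ is unique. Every family as in Theorem \ref{thm:1}(3) satisfies
\begin{equation}\label{shape}
\iint|\psi_x(x,z)-U_{m(z)}'(x)|^2\dd x\dd z=o(t),\qquad
\lim_{t\to\infty}\frac{H(s)}t=\mu((s,1]),
\end{equation}
the latter for all $s\in(0,1)$ with $\mu(\{s\})=0$.
\item[(2)] If $\mathop{\rm ess\,liminf}_{s\to0}\sqrt s\,|\omega(s)|=0$, in particular if $\omega$ is bounded, then $\Lambda>\Lambda_0$. In this case no optimal current satisfies $|I(s)|=c\sqrt s$ a.e., for any constant $c$.
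\end{itemize}
\end{thm}

\begin{rem}
Lebesgue measure $\mu$ corresponds to $\omega(s)=2\sqrt s\int_s^1k(\sigma)\sigma^{-1}\dd\sigma$. This behaves like $s^{-1/2}$ at the origin, as for a flat rotation curve. Here $H(s)/t\to1-s$, and the profiles $U_{m(z)}$ asymptotically fill the paraboloid $r^2<2e(1-z/t)$.
\end{rem}

\section{Proof of Theorem \ref{thm:1}}\label{sec:3}

\subsection{Subcritical currents}

For $u\in\mathcal V$ we have
\begin{equation}\label{elem}
2\max u\le\int_0^\infty|u'|\dd x\le|\{u>0\}|^{1/2}\|u'\|\le A(u),\qquad u(x)\le\sqrt x\,\|u'\| .
\end{equation}
We also use the dilations $u_\lambda(x):=\lambda u(x/\lambda)$, for which $A(u_\lambda)=\lambda A(u)$. We start with an inequality of Hardy type.

\begin{pro}\label{pro:hardy}
For $u\in\mathcal V$,
\[
\int_0^\infty\frac ux\dd x\le|\{u>0\}|^{1/2}\|u'\|\le A(u).
\]
The two outer terms are equal if and only if $u=U_m$ for some $m\ge0$, and $A(U_m)=em$. In particular, $2\varsigma(s)\sqrt s$ is subcritical.
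\end{pro}

\begin{proof}
The function $\ell(x)=\log(X/x)-1$ satisfies $\int_0^X\ell^2=X$, and $\int_0^Xv'\ell=\int_0^Xv/x$ for $v\in H^1_0(0,X)$. Hence
\[
\frac12\int_0^X(v'^2+1)\dd x-\int_0^X\frac vx\dd x=\frac12\int_0^X(v'-\ell)^2\dd x .
\]
Apply this to $v=u(c+\cdot)$ for each component $(c,c+X)$ of $\{u>0\}$, use $1/x\le1/(x-c)$, and sum. We obtain $\int u/x\le A(u)$. Equality forces $c=0$ and $v'=\ell$ for every component, that is, $u=U_m$ with $em=X$. Replacing $u$ by $u(\cdot/\lambda)$ and optimizing in $\lambda$ gives the middle term.
\end{proof}

The next proposition is the source of the collimation.

\begin{pro}\label{pro:coll}
Let $I$ be subcritical. Then $I(s)^2\le8s$ on $[0,1]$, and every $u\in\mathcal V_1$ with maximum $m$ satisfies
\begin{equation}\label{tail}
\int_{12m}^\infty\Big(\frac{u'^2}2+\frac14\one_{\{u>0\}}\Big)\dd x\le F_I(u).
\end{equation}
\end{pro}

\begin{proof}
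Let $v$ rise linearly from $0$ to $s$ on $[0,s/4]$, equal $s$ on $[s/4,4s]$, and fall linearly to $0$ on $[4s,5s]$. Then $I(s)^2\log2\le A(v)=5s$, which gives the first claim.

Let $\varphi$ denote the integrand of $F_I(u)$. For $x\ge8m$ the first claim gives $\varphi\ge u'^2/2+\one_{\{u>0\}}/4$. It therefore suffices to show that $\int_0^{12m}\varphi\ge0$. If $u(x_1)=0$ for some $x_1\in[8m,12m]$, this follows from $F_I(u\one_{[0,x_1]})\ge0$. Otherwise $\int_{8m}^{12m}\varphi\ge m$. In that case we test \eqref{sub} with the function that equals $u$ on $[0,8m]$ and then falls to zero with slope $-1$. This gives $\int_0^{8m}\varphi\ge-u(8m)\ge-m$.
\end{proof}

Propositions \ref{pro:hardy} and \ref{pro:coll} imply $\Lambda_0\le\Lambda\le\sqrt2\Lambda_0$.

Let $\mathcal P$ be the set of piecewise linear peaks with finitely many pieces, and let $\mathcal P_1:=\mathcal P\cap\mathcal V_1$. For $u\in\mathcal P_1$ put
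\[
k_u(s):=\sum_{u(x)=s}\frac1{2x|u'(x)|},\qquad\mbox{so that}\qquad
\int_{\{u>0\}}\frac{f(u)}{2x}\dd x=\int_0^1fk_u\dd s .
\]
Note that $k_u(s)\le C_u/s$. In the Hilbert space $\mathcal H:=L^2((0,1),\mathrm ds/s)$, the set
\[
\mathcal C:=\Big\{I\in\mathcal H~\Big|~\frac12\int_0^1I^2k_u\dd s\le A(u)\mbox{ for all }u\in\mathcal P_1\Big\}
\]
is therefore closed and convex. It contains all subcritical currents. We now prove the converse.

\begin{pro}\label{pro:peak}
Every $I\in\mathcal C$ agrees a.e.\ with a subcritical current.
\end{pro}

\begin{proof}
\emph{Step 1.} Let $G\in C_c^\infty(0,\infty)$ be nonnegative, extend it by zero to $\mathbb R$, and suppose that
\begin{equation}\label{Gineq}
\int_0^\infty\frac{G(u)}{4x}\dd x\le A(u)
\end{equation}
for all $u\in\mathcal P$. We claim that \eqref{Gineq} holds for all $u\in\mathcal V$. Translating the components of $\{u>0\}$ to the origin, as in Proposition \ref{pro:hardy}, we see that it suffices to prove
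\[
J(v):=\int_0^X\Big(\frac{v'^2}2-\frac{G(v)}{4x}\Big)\dd x\ge-\frac X2\qquad\mbox{for all }X>0,\ v\in H^1_0(0,X).
\]
Since $G(s)\le C|s|$ and $|v|\le\sqrt x\|v'\|_{L^2(0,X)}$, the functional $J$ has a minimizer $v$. We may assume that $v\ge0$ and $v\not\equiv0$. It solves $-v''=G'(v)/(4x)$. It is affine near both endpoints, and hence smooth on $[0,X]$. By uniqueness for this equation, $v$ is not constant on any interval. Thus
\[
q:=2xv'^2+G(v),\qquad\mbox{which satisfies }q'=2v'^2,
\]
is strictly increasing. Suppose that $v$ has a local minimum at $x_2\in(0,X)$. Since $v(0)=0\le v(x_2)$, there is $x_1\in[0,x_2)$ with $v(x_1)=v(x_2)$. Then $q(x_1)\ge G(v(x_1))=q(x_2)$, a contradiction. Hence $v$ has no interior local minimum, and so it is a peak. Its piecewise linear interpolants, with the maximum point among the grid points, belong to $\mathcal P$. They converge to $v$ in $H^1_0(0,X)$ as the mesh tends to zero. Therefore $J(v)\ge-X/2$.

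\emph{Step 2.} Let $I\in\mathcal C$, and put $g_j:=I^2\one_{(1/j,1)}$ for $j\ge2$. Then $g_j$ satisfies \eqref{Gineq} on $\mathcal P_1$. It also does so on $\mathcal P$. Indeed, deleting the interval $\{u>1\}$ and moving the remaining right part of the graph to the left lowers $A$ and does not lower the integral. Let $\rho_j$ be standard mollifiers centered at $1$, of radius $1/j$, and set
\[
G_j(s):=\int\rho_j(\lambda)\lambda^{-1}g_j(\lambda s)\dd\lambda .
\]
Then $G_j\in C_c^\infty(0,\infty)$, and $G_j\to I^2$ a.e.\ on $(0,1)$. For $u\in\mathcal P$,
\[
\int_0^\infty\frac{G_j(u)}{4x}\dd x=\int\frac{\rho_j(\lambda)}\lambda\int_0^\infty\frac{g_j(u_\lambda)}{4x}\dd x\dd\lambda\le A(u).
\]
By Step 1 and Fatou's lemma, $G:=\liminf_jG_j$ satisfies \eqref{Gineq} on $\mathcal V$. The test function used in Proposition \ref{pro:coll} shows that $G$ is finite on $[0,1]$. So $\pm\sqrt G$, with the sign of $I$, is the required current.
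\end{proof}

Consequently $\mathcal C$ is bounded, and hence weakly compact. By \eqref{data}, the functional $I\mapsto\int\omega I$ is bounded on $\mathcal H$. Thus the supremum in \eqref{Lambda} is attained. If $I_1$ and $I_2$ are both optimal, then $\varsigma\,((I_1^2+I_2^2)/2)^{1/2}$ is subcritical. It gives a larger value unless $I_1=I_2$ a.e.\ on $\{\omega\ne0\}$. This proves the assertions about $I_*$.

\subsection{The minimal energy}

We first draw the geometric consequences of Definition \ref{def:1}.

\begin{pro}\label{pro:geom}
Let $(\psi,\beta)\in\mathcal A_t$. Then $\psi(\cdot,z)\in\mathcal V_1$ for a.e.\ $z>0$. For $0<s<1$, the set $\{\psi>s\}$ is connected, and its part in $z\ge0$ is relatively compact in $\Pi$. In particular $m$ is nonincreasing, $\{z\ge0~|~m(z)>s\}=[0,H(s))$, and
\begin{equation}\label{Hup}
2sH(s)\le2\int_0^\infty m\dd z\le E_z+E_p .
\end{equation}
\end{pro}

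\begin{proof}
For a.e.\ $x$ and all $z\geq0$ we have $\psi(x,z)\le\psi_0(x)+(z\int_0^\infty\psi_z^2(x,\zeta)\dd\zeta)^{1/2}$. Since $E_r<\infty$, and $\mathrm dx/x$ has infinite mass at $0$ and at $\infty$, there are sequences $x_j\downarrow0$ and $y_j\uparrow\infty$ such that $\psi(x_j,\cdot)$ and $\psi(y_j,\cdot)$ tend to zero locally uniformly. Together with $E_z+E_p<\infty$, this gives the first assertion. The second inequality in \eqref{Hup} now follows from \eqref{elem}.

Hence there are $z_i\uparrow\infty$ with $m(z_i)\le s$. Apply (ii) on $[x_j,y_j]\times[z_1,z_i]$ and let $j\to\infty$. This shows that $\psi\le s$ for $z\ge z_1$. Next apply (ii) on $[x_l,x_j]\times[0,z_1]$ and on $[y_j,y_l]\times[0,z_1]$, with $j$ large and $l>j$. This shows that $\psi\le s$ for $x\le x_j$ and for $x\ge y_j$, and the compactness follows.

A component of $\{\psi>s\}$ contained in $z\ge0$ would be relatively compact, with $\psi=s$ on its boundary. This contradicts (ii). So every component contains the connected set $\{\psi_0>s\}\times(-\infty,0]$. The remaining assertions follow.
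\end{proof}

Both sides of \eqref{twist} define Radon measures on $(0,1]$. By Proposition \ref{pro:hardy}, $\iint\psi/x\le E$, and so $\iint|\beta|\sqrt\psi/x<\infty$. By dominated convergence, \eqref{twist} therefore holds for all Borel $f$ with $|f(s)|\le C\sqrt s$. Taking $f=I$ and using
\[
\frac{\beta^2}{4x}=\frac{(\beta-I(\psi))^2}{4x}+\frac{\beta I(\psi)}{2x}-\frac{I(\psi)^2}{4x},
\]
we obtain \eqref{identity} for every subcritical $I$. In particular $W(t)\ge\Lambda t$. We turn to the matching upper bound.

\begin{pro}\label{pro:dual}
For every $\delta>0$ there are $u_1,\dots,u_N\in\mathcal P_1$ and $h_1,\dots,h_N>0$ such that $K:=\sum_jh_jk_{u_j}$ satisfies $K(s)\ge\delta/(2s)$ a.e.\ on $(0,1)$, and
\[
\sum_{j=1}^Nh_jA(u_j)+\int_0^1\frac{\omega^2}{2K}\dd s\le\Lambda+3\delta .
\]
\end{pro}

\begin{proof}
We use Fan's minimax theorem \cite{Fan}. It states that $\inf_X\max_YL=\max_Y\inf_XL$ if $X$ is convex, $Y$ is compact and convex, and $L$ is convex on $X$ and concave and upper semicontinuous on $Y$.

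Let $w(x):=\min\{x,2-x\}^+$. Then $A(w)=2$ and $k_w(s)\ge1/(2s)$. Let $X$ be the set of finitely supported functions $h:\mathcal P_1\to[0,\infty)$ with $h(w)\ge\delta$. Let $Y$ be the closed ball of radius $2\delta^{-1}(\int s\omega^2)^{1/2}$ in $\mathcal H$, with the weak topology. Put $K_h:=\sum_uh(u)k_u$ and
\[
L(h,I):=\sum_uh(u)A(u)+\int_0^1\Big(\omega I-\frac12I^2K_h\Big)\dd s .
\]
For fixed $h$ the maximum is attained at $I=\omega/K_h$, which lies in $Y$. It equals $\sum_uh(u)A(u)+\int\omega^2/(2K_h)$. For fixed $I\notin\mathcal C$, the infimum over $h$ is $-\infty$. For $I\in\mathcal C$ it is at most $2\delta+\int\omega I$, and this is at most $2\delta+\Lambda$ by Proposition \ref{pro:peak}. The minimax theorem now gives the claim.
\end{proof}

\begin{pro}\label{pro:upper}
For every $\delta>0$ there is $C_\delta$ such that $W(t)\le(\Lambda+3\delta)t+C_\delta$ for all $t>0$.
\end{pro}

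\begin{proof}
Let $u$ and $v$ be peaks with nodes $(a,b)$ and $(a',b')$, and with $\max v\le\max u$. We also allow $v=0$, with $(a',b')=(a,b)$. For $\tau\in[0,1]$, let $\phi_\tau$ be the map of $[0,\infty)$ that is affine on $[0,1]$ and on $[1,2]$, has slope one on $[2,\infty)$, and satisfies
\[
\phi_\tau(0)=0,\qquad\phi_\tau(1)=(1-\tau)a+\tau a',\qquad\phi_\tau(2)=(1-\tau)b+\tau b'.
\]
The formula
\[
T(\phi_\tau(\xi),\tau):=(1-\tau)u(\phi_0(\xi))+\tau v(\phi_1(\xi))
\]
defines a \emph{transition layer} from $u$ to $v$. The function $T$ is Lipschitz, has bounded support, and satisfies $|T_\tau|\le Cx$. So the layer has finite energy. Its nonzero slices are peaks, with maximum $(1-\tau)\max u+\tau\max v$.

Take the data of Proposition \ref{pro:dual}, ordered so that $1=\max u_1\ge\dots\ge\max u_N$. Starting from $z=0$, we stack a transition layer from $\psi_0$ to $u_1$, a cylinder $\psi=u_1(x)$ of height $th_1$, a transition layer from $u_1$ to $u_2$, a cylinder $\psi=u_2(x)$ of height $th_2$, and so on. We finish with a transition layer from $u_N$ to $0$. Put $\beta=(\omega/K)(\psi)$ at the points of the cylinders where $\psi>0$, and $\beta=0$ elsewhere. Then
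\[
\iint\frac{\beta f(\psi)}{2x}\dd x\dd z=t\int_0^1\frac\omega KfK\dd s,\qquad
E=C_\delta+t\Big(\sum_jh_jA(u_j)+\int_0^1\frac{\omega^2}{2K}\dd s\Big),
\]
where $C_\delta$ is the energy of the transition layers. In particular \eqref{twist} holds.

It remains to check (ii). From a point where $\psi>0$, move horizontally to the maximum of the slice, and then downwards along the curve of maxima. This path leaves every $G\Subset\Pi$, and $\psi$ does not decrease along it. Likewise, $\psi$ does not increase along the horizontal path that leads away from the maximum. This proves (ii). Note also that $m(z)$ is continuous, and strictly decreasing wherever it differs from $0$ and from all the values $\max u_j$. Hence all other level sets are simple arcs, as stated in Remark \ref{rem:class}.
\end{proof}

Thus $W(t)/t\to\Lambda$. Since $\mathcal A_t=\{(\psi,t\beta)~|~(\psi,\beta)\in\mathcal A_1\}$, the function $W$ is an infimum of affine functions of $t^2$. So it is concave in $t^2$, and its one-sided derivatives $W'_\pm$ satisfy, for $0<\lambda<1<\lambda'$,
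\[
\frac{W(\lambda't)-W(t)}{(\lambda'^2-1)t^2}\le\frac{W'_\pm(t)}{2t}\le\frac{W(t)-W(\lambda t)}{(1-\lambda^2)t^2}.
\]
Multiply by $2t$, let $t\to\infty$, and then let $\lambda,\lambda'\to1$. We obtain $W'_\pm(t)\to\Lambda$, which completes the proof of assertion (2).

\subsection{The geometry of the tower}

We now prove assertion (3). For $I=I_*$, write \eqref{identity} as $D=E_r+D_\theta+D_F$. Each of the three terms lies in $[0,D]$. This gives $E_r=o(t)$ and the second relation in \eqref{partition}.

Let $Q:=\iint I_*(\psi)^2/(4x)$, so that $D_F=E_z+E_p-Q$. Since $|\sqrt{E_\theta}-\sqrt Q|\le\sqrt D$, we have $E_\theta=Q+o(t)$. Hence $E=2Q+o(t)$, and $Q=\Lambda t/2+o(t)$. Applying \eqref{sub} to $\psi(\cdot/\lambda,z)$ and integrating in $z$, we get $E_z/\lambda+\lambda E_p\ge Q$ for all $\lambda>0$. Therefore $2\sqrt{E_zE_p}\ge Q\ge E_z+E_p-D$, that is, $(\sqrt{E_z}-\sqrt{E_p})^2\le D$. This proves \eqref{partition}.

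Let $\Sigma:=\{(x,z)~|~z>0,\ x>12m(z)\}$. By Proposition \ref{pro:coll},
\begin{equation}\label{Sigma}
\iint_\Sigma\Big(\frac{\psi_x^2}2+\frac14\one_{\{\psi>0\}}\Big)\dd x\dd z\le D_F,\qquad
\frac{I_*(\psi)^2}{4x}\le\frac16\one_{\{\psi>0\}}\quad\mbox{on }\Sigma .
\end{equation}
Using $\beta^2\le2(\beta-I_*(\psi))^2+2I_*(\psi)^2$, we see that the energy in $\Sigma$ is at most $E_r+2D_\theta+4D_F\le4D$.

Put $x_0:=\max\{12,b_0\}$. The set $\{\psi>s\}$ is connected, so it meets every vertical line with $x_0<x<R(s)^2/2$. On such a line $\psi(x,0)=0$, and hence $\int_0^\infty|\psi_z|\dd z\ge s$. In fact the integral is at least $2s$, since $m(z)\to0$. Thus, by \eqref{Sigma},
\[
2s\big(R(s)-\sqrt{2x_0}\big)\le\iint_{\{x>x_0,\ \psi>0\}}\frac{|\psi_z|}{\sqrt{2x}}\dd x\dd z\le(2E_r)^{1/2}(4D_F)^{1/2}\le\sqrt2D .
\]
This gives \eqref{radius}.

The upper bounds in \eqref{height} and \eqref{mean} follow from \eqref{Hup} and \eqref{partition}, because $\int_0^1H\dd s=\int_0^\infty m\dd z$. By \eqref{Sigma}, the area $2E_p$ of $\{\psi>0,\ z>0\}$ is at most $12\int_0^\infty m\dd z+4D$. This gives the lower bound in \eqref{mean}.

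Finally, let $u\in\mathcal V$ be nonzero, and let $X=|\{u>0\}|$. By \eqref{elem}, the set $\{u>s\}$ lies in $[s^2/\|u'\|^2,\infty)$. Its measure is at most $X$. Since $\log(1+y)\le2y^{1/4}$,
\begin{equation}\label{log}
\int_{\{u>s\}}\frac{\mathrm dx}{2x}\le\frac12\log\Big(1+\frac{X\|u'\|^2}{s^2}\Big)\le\frac{(X\|u'\|^2)^{1/4}}{\sqrt s}\le\Big(\frac{A(u)}s\Big)^{1/2}.
\end{equation}
Take $f=\varsigma\one_{(s,1]}$ in \eqref{twist}, and use the Cauchy--Schwarz inequality twice. We find
\begin{equation}\label{Hlow}
t^2\Big(\int_s^1|\omega|\Big)^2\le2E_\theta\iint_{\{\psi>s\}}\frac{\mathrm dx\dd z}{2x}\le2E_\theta\Big(\frac{H(s)(E_z+E_p)}s\Big)^{1/2}.
\end{equation}
Together with \eqref{partition}, this is the lower bound in \eqref{height}.

\subsection{Existence of equilibria}

Fix $t>0$. The class $\mathcal A_t$ is nonempty by Proposition \ref{pro:upper}. Let $(\psi_j,\beta_j)$ be a minimizing sequence. Then $\psi_j$ is bounded in $H^1_{\rm loc}(\Pi)$. We obtain equicontinuity by Lebesgue's argument \cite{Leb}. Let $\Delta_\rho\subset\Delta_{\rho'}\Subset\Pi$ be concentric discs of radii $\rho<\rho'$. By (ii), for a.e.\ $\sigma\in(\rho,\rho')$ the oscillation of $\psi_j$ on $\Delta_\rho$ is at most $\int_{\partial\Delta_\sigma}|\nabla\psi_j|$. Squaring and integrating against $\mathrm d\sigma/\sigma$, we get
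\[
\big(\mathop{\rm osc}\nolimits_{\Delta_\rho}\psi_j\big)^2\log(\rho'/\rho)\le2\pi\int_{\Delta_{\rho'}}|\nabla\psi_j|^2 .
\]
Along a subsequence, therefore, $\psi_j\to\psi$ locally uniformly and weakly in $H^1_{\rm loc}(\Pi)$, and $\beta_j/\sqrt x\rightharpoonup\beta/\sqrt x$ in $L^2$. Condition (ii) passes to the limit. Weak lower semicontinuity and Fatou's lemma give $E(\psi,\beta)\le W(t)$.

Let $f\in C_c((0,1])$. By \eqref{Hup}, the functions $f(\psi_j)$ vanish above a height that is independent of $j$. Since $|f(s)|\le Cs$, the bounds on $E_z$ and $E_p$, together with \eqref{elem}, give
\[
\iint_{\{x<\varepsilon\}\cup\{x>1/\varepsilon\}}\frac{f(\psi_j)^2}x\dd x\dd z\le C\varepsilon .
\]
Hence $f(\psi_j)/\sqrt x\to f(\psi)/\sqrt x$ in $L^2$, and \eqref{twist} passes to the limit. Thus $(\psi,\beta\one_{\{\psi>0\}})$ is a minimizer in $\mathcal A_t$.

Now let $(\psi,\beta)$ be any minimizer, and let $\mathbb T$ be the tensor in \eqref{weak}. By averaging over rotations, it suffices to show that $\int\mathbb T:\nabla V=0$ for axisymmetric $V\in C_c^\infty(\mathbb R^3_+;\mathbb R^3)$. The flow $\Phi_\varepsilon$ of $V$ commutes with rotations. Away from the axis it therefore acts by a diffeomorphism $\phi_\varepsilon$ of $\Pi$ and by $\theta\mapsto\theta+\chi_\varepsilon(x,z)$. Both are trivial near and below $z=0$. The transported field
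\[
B_\varepsilon:=\big((\det D\Phi_\varepsilon)^{-1}D\Phi_\varepsilon\,B\big)\circ\Phi_\varepsilon^{-1}
\]
has flux function $\psi\circ\phi_\varepsilon^{-1}$, so it satisfies (i) and (ii). The left side of \eqref{twist} equals $(2\pi)^{-1}\int f(\psi)B\cdot\nabla\theta$. Under the flow it changes by
\[
\frac1{2\pi}\int_{\mathbb R^3_+}f(\psi)B\cdot\nabla\chi_\varepsilon
=\iint\big(\partial_x\tilde f(\psi)\,\partial_z\chi_\varepsilon-\partial_z\tilde f(\psi)\,\partial_x\chi_\varepsilon\big)\dd x\dd z,
\]
where $\tilde f(s)=\int_0^sf$. This integral vanishes, by integration by parts and the compactness in Proposition \ref{pro:geom}. So $B_\varepsilon$ is admissible, and a change of variables gives
\[
0=\frac{\mathrm d}{\mathrm d\varepsilon}\Big|_{\varepsilon=0}\int_{\mathbb R^3_+}\Big(\frac{|D\Phi_\varepsilon B|^2}{2\det D\Phi_\varepsilon}+p\one_{\mathcal O}\det D\Phi_\varepsilon\Big)=\int_{\mathbb R^3_+}\mathbb T:\nabla V .
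\]
This proves assertion (1), and with it Theorem \ref{thm:1}.\hfill$\Box$

\section{Proof of Theorem \ref{thm:2}}\label{sec:4}

Put $I_0(s):=2\varsigma(s)\sqrt s$ and $F_0(u):=A(u)-\int_0^\infty u/x\dd x$. Then $F_{I_0}=F_0$ on $\mathcal V_1$, and $\int\omega I_0=\Lambda_0$. For Borel $f$ with $|f(s)|\le Cs$, define
\begin{equation}\label{gf}
g_f(m):=\int_0^\infty\frac{f(U_m)}{2x}\dd x=\int_0^\infty\frac{f(mU_1)}{2x}\dd x=\frac1m\int_0^mf(s)k(s/m)\dd s .
\end{equation}

\subsection{Sufficiency}

Assume \eqref{abel}, and let $I$ be subcritical. By \eqref{sub} and Proposition \ref{pro:hardy}, we have $g_{I^2}(m)\le2A(U_m)=g_{I_0^2}(m)$. Since $2|I_0I|\le I_0^2+I^2$, Tonelli's theorem gives
\[
\int_0^1\omega I\dd s\le\int g_{|I_0I|}\dd\mu\le\int g_{I_0^2}\dd\mu=\Lambda_0 .
\]
Hence $\Lambda=\Lambda_0$.

For $f(s)=s^j$ with $j\ge1$ we have $g_f(m)=c_jm^j$, where $0<c_j<\infty$. So \eqref{abel} implies
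\[
c_j\int m^j\dd\mu=\frac12\int_0^1s^{j-1/2}|\omega|\dd s<\infty .
\]
These moments determine the finite measure $m\dd\mu$. Thus $\mu$ is unique.

\subsection{Necessity and the limiting shape}

We need a stability version of Proposition \ref{pro:hardy}.

\begin{pro}\label{pro:stab}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that every $u\in\mathcal V$ with maximum $m$ satisfies
\[
\|u'-U_m'\|^2\le\varepsilon A(u)+C_\varepsilon F_0(u).
\]
\end{pro}

\begin{proof}
Under $u\mapsto u_\lambda$ all three terms are multiplied by $\lambda$, so we may assume that $A(u)=1$. The left side is then bounded, by \eqref{elem}. If the claim fails, there are $u_j\in\mathcal V$, with maxima $m_j$, such that
\[
A(u_j)=1,\qquad F_0(u_j)\to0,\qquad\|u_j'-U_{m_j}'\|^2>\varepsilon .
\]
A subsequence converges to some $u\in\mathcal V$, weakly in $H^1$ and locally uniformly. Since $u_j\le\sqrt{2x}$ and $\int_L^\infty u_j/x\le1/L$, we have $\int u/x=1$. On the other hand, both parts of $A$ are lower semicontinuous, so $A(u)\le1$. By Proposition \ref{pro:hardy}, $A(u)=1$ and $u=U_{1/e}$. It follows that $\|u_j'\|\to\|u'\|$, and hence $u_j'\to u'$ in $L^2$. Applying \eqref{elem} to $|u_j-u|$, we get $m_j\to1/e$. Therefore $\|u_j'-U_{m_j}'\|\to0$, a contradiction.
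\end{proof}

Assume that $\Lambda=\Lambda_0$, and take a family as in Theorem \ref{thm:1}(3). By \eqref{identity} with $I=I_0$,
\begin{equation}\label{small}
\iint\frac{(\beta-I_0(\psi))^2}{4x}\dd x\dd z+\int_0^\infty F_0(\psi(\cdot,z))\dd z=o(t).
\end{equation}
Integrating Proposition \ref{pro:stab} in $z$, and letting first $t\to\infty$ and then $\varepsilon\to0$, we obtain the first relation in \eqref{shape}.

Let $f\in C^1[0,1]$ with $f(0)=0$. For $u\in\mathcal V_1$ with maximum $m$, Proposition \ref{pro:hardy} applied to $|u-U_m|$ gives
\[
\Big|\int_0^\infty\frac{f(u)}{2x}\dd x-g_f(m)\Big|\le CA(u)^{1/2}\|u'-U_m'\| .
\]
We may test \eqref{twist} with $f/I_0$, since this function is bounded by $C\sqrt s$. Using \eqref{small}, the last inequality and the Cauchy--Schwarz inequality, we find
\begin{equation}\label{moments}
t\int_0^1\frac{f|\omega|}{2\sqrt s}\dd s=\iint\frac{f(\psi)}{2x}\dd x\dd z+o(t)=\int_0^\infty g_f(m(z))\dd z+o(t).
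\end{equation}

Define measures $\nu_t$ on $[0,1]$ by $\int\varphi\dd\nu_t:=t^{-1}\int_0^\infty m(z)\varphi(m(z))\dd z$. Taking $f(s)=s^j$, $j\ge1$, in \eqref{moments}, we see that all moments of $\nu_t$ converge, including the mass. Hence $\nu_t$ converges weakly to a measure $\nu$. Let $\mathrm d\mu:=m^{-1}\mathrm d\nu$ on $(0,1]$. For $f\in C^1_c((0,1])$, the function $g_f(m)/m$ is continuous and vanishes near $0$. So \eqref{moments} gives
\[
\int_0^1\frac{f|\omega|}{2\sqrt s}\dd s=\int g_f\dd\mu .
\]
By \eqref{gf}, this is \eqref{abel}. Finally, if $\mu(\{s\})=0$, then
\[
\frac{H(s)}t=\int_{(s,1]}\frac{\mathrm d\nu_t(m)}m\to\mu((s,1]).
\]
This proves the equivalence and assertion (1).

For assertion (2), note that $\sigma=\xi_-(1+|\log\xi_-|)$, and hence $k(\sigma)\ge1/(2\sigma)$. Thus \eqref{abel} implies $\sqrt s\,|\omega(s)|\ge\mu((s,1])$ a.e. Under the hypothesis of (2) this forces $\mu=0$, which contradicts \eqref{data}. Therefore $\Lambda>\Lambda_0$. If a subcritical current satisfies $|I|=c\sqrt s$ a.e., then testing \eqref{sub} with $U_1$ gives $c\le2$. So $\int\omega I\le\Lambda_0$, and $I$ is not optimal.\hfill$\Box$

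\section{Additional results}\label{sec:5}

For the pressure $p=(1+z)^{-n}/2$, trial functions lead in \cite{LB03,LB06} to the prediction that the height grows like $t^{4/(4-n)}$ when $n<4$. We confirm this for $0<n<2$. The range $2\le n<4$ is not covered by our argument.

In this section, the last term of \eqref{energy} is multiplied by $(1+z)^{-n}$, and $\mathcal A_t$ and $W(t)$ are defined with this energy. The notation $a\asymp b$ means that $a/b$ lies between two positive constants for all large $t$.

\begin{pro}
Assume \eqref{data}, let $0<n<2$, and put $Z:=t^{4/(4-n)}$. Then $W(t)\asymp Z^{1-n/2}$. If $(\psi,\beta)\in\mathcal A_t$ satisfies $E\le2W(t)$, and if $s\in(0,1)$ is fixed with $\int_s^1|\omega|>0$, then $H(s)\asymp Z$. The mean cross-sectional area of the cavity below the height $H(s)$ is $O(Z^{n/2})$. In particular, the ratio of the height to the mean radius is at least a constant multiple of $t$.
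\end{pro}

\begin{proof}
Let $Z\ge2$, and let $w$ be as in Proposition \ref{pro:dual}. On $0\le z\le1$ we use a transition layer from $\psi_0$ to $w$. For $z\ge1$ we put $\psi=\eta(z)w(xz^{-n/2})$, where $\eta=1$ on $[1,Z]$ and $\eta$ falls linearly to $0$ on $[Z,2Z]$. We put $\beta=t(Z-1)^{-1}(\omega/k_w)(\psi)$ where $1<z<Z$ and $\psi>0$, and $\beta=0$ elsewhere. Since $\mathrm dx/x$ is invariant under dilations, \eqref{twist} holds. Condition (ii) is checked as in Proposition \ref{pro:upper}. Moreover,
\[
E_r\le C,\qquad E_\theta\le Ct^2/Z=CZ^{1-n/2},\qquad E_z+E_p\le C+C\int_1^{2Z}z^{-n/2}\dd z .
\]
Hence $W(t)\le CZ^{1-n/2}$.

Now let $(\psi,\beta)\in\mathcal A_t$ be arbitrary. Let $a(z)$ be the contribution of the slice $u=\psi(\cdot,z)$ to $E_z+E_p$. Then
\[
|\{u>0\}|^{1/2}\|u'\|\le(1+z)^{n/2}a(z).
\]
By \eqref{elem}, $\int_0^\infty m(z)(1+z)^{-n/2}\dd z\le E/2$. So $\liminf_{z\to\infty}m(z)=0$, and the proof of the geometric assertions of Proposition \ref{pro:geom} still applies. In place of \eqref{Hup} and \eqref{Hlow}, we obtain from \eqref{elem} and \eqref{log}
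\[
(1+H(s))^{1-n/2}\le1+C_sE,\qquad t^2\le C_sE^{3/2}(1+H(s))^{(2+n)/4}.
\]
Eliminating $H(s)$ gives $t^2\le C_s(1+E)^{(4-n)/(2-n)}$. Thus $W(t)\asymp Z^{1-n/2}$. If $E\le2W(t)$, the same two inequalities give $H(s)\asymp Z$. Finally, the area of $\{\psi>0,\ 0<z<H(s)\}$ in the $(x,z)$-plane is at most $2(1+H(s))^nE\le C_sZ^{1+n/2}$. The mean radius is therefore $O(Z^{n/4})$, and $Z^{1-n/4}=t$.
\end{proof}

\end{document}
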